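\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{cla}[thm]{Claim}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\Q{\mathbb{Q}}
\def\N{\mathbf{N}}
\def\bt{\mathbf{t}}
\def\RR{\mathcal{R}}
\def\K{\mathcal{K}}
\def\eps{\varepsilon}
\def\Var{\operatorname{Var}}

\title[The Madiman--Wang conjecture]{On the failure of the Madiman--Wang conjecture for the R\'enyi entropy of a sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Madiman and Wang conjectured that generalized Gaussians minimize the $p$-R\'enyi entropy of a sum of independent random vectors in $\R^d$ with prescribed entropies. Jaye, Livshyts, Paouris and Pivovarov disproved this for two identically distributed summands with $d=1$ and $p=2$. We prove that the conjecture fails for every finite order $p\ne1$ in its range, every dimension, every number of summands and every choice of entropies. For $p>1$ we also find the true minimum up to an additive constant depending only on $p$. The largest error of the conjecture in dimension $d$ is $\frac13\log d+O_p(1)$. For fixed entropy powers we compute the limit of the error as $d\to\infty$ and give explicit asymptotic minimizers.
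\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a random vector in $\R^d$ with density $f$. Its R\'enyi entropy and entropy power of order $p\neq1$ are
$$h_p(X)=\frac1{1-p}\log\int_{\R^d}f^p,\qquad N_p(X)=e^{2h_p(X)/d}.$$
The limiting case $p=1$ is the Shannon entropy. There the entropy power inequality says that Gaussians minimize the entropy of a sum of independent vectors whose entropies are given; see \cite{DCT}.

For $p>\frac d{d+2}$ the natural candidates for this role are the \emph{generalized Gaussians}, which maximize $h_p$ for a given second moment \cite{CHV,LYZ}. With $s=1/|p-1|$ and $R>0$, their densities are
$$G_R(x)=c_0R^{-d}\Bigl(1-\frac{|x|^2}{R^2}\Bigr)_+^{s}\quad(p>1),\qquad
G_R(x)=c_0R^{-d}\Bigl(1+\frac{|x|^2}{R^2}\Bigr)^{-s}\quad(p<1),$$
where $c_0=c_0(d,p)$. Given $\N=(N_1,\dots,N_n)\in(0,\infty)^n$, let $Z_1,\dots,Z_n$ be independent generalized Gaussians with $N_p(Z_j)=N_j$, and put
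\begin{gather*}
h_{\min}(\N)=\inf\{h_p(X_1+\dots+X_n):X_j\text{ independent},\ N_p(X_j)=N_j\},\\
\Delta(\N)=h_p(Z_1+\dots+Z_n)-h_{\min}(\N).
\end{gather*}

\begin{conj}[{\cite[Conjecture IV.3]{WM}}]\label{conj}
If $p>\frac d{d+2}$, then $\Delta(\N)=0$ for all $\N$.
\end{conj}

The statement is true for $p=1$, and also for $p=\infty$ \cite{MMX}. Jaye, Livshyts, Paouris and Pivovarov \cite{JLPP} showed that it is false when $d=1$, $p=n=2$ and $N_1=N_2$. They derived an Euler--Lagrange equation and tested it on an explicit piecewise polynomial convolution. Our first result settles all the other cases.

\begin{thm}\label{never}
Let $d\ge1$, $n\ge2$ and $\frac d{d+2}<p<\infty$ with $p\ne1$. Then $\Delta(\N)>0$ for every $\N$. If $N_1=\dots=N_n$, a counterexample can be chosen with identically distributed summands.
\end{thm}

The case $n=2$, $N_1=N_2$ also disproves \cite[Conjecture IV.4]{WM} for all these $d$ and $p$.

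The authors of \cite{JLPP} suspected that the generalized Gaussian is nonetheless close to optimal, so one would like to know the size of $\Delta$. From now until the end of the introduction let $1<p<\infty$, and set
$$\lambda=1-\frac1p,\qquad a(t)=t\log t-(1-t)\log(1-t).$$
Bobkov and Chistyakov \cite{BC} obtained a lower bound for $h_{\min}$ from the sharp Young inequality. In the form optimized by Ram and Sason \cite{RS}, it reads
\begin{equation}\label{Ydef}
h_{\min}(\N)\ge Y(\N):=\frac d{2\lambda}\max_{\substack{\lambda_j\ge0\\ \lambda_1+\dots+\lambda_n=\lambda}}
\Bigl\{a(\lambda)+\sum_{j=1}^n\bigl(\lambda_j\log N_j-a(\lambda_j)\bigr)\Bigr\}.
\end{equation}
Wu and Li \cite{WL} recently used uniform distributions on balls to show that $h_{\min}=Y+o(d)$ as $d\to\infty$, for fixed $n$ and equal entropies. The link between high-dimensional balls and the sharp Young constant goes back to Brascamp and Lieb \cite{BL}. We determine $h_{\min}$ and its conjectured value up to a bounded error, uniformly in $d$, $n$ and $\N$.

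\begin{thm}\label{size}
Let $1<p<\infty$, $d\geq1$, $n\ge2$, and put $\eta=1-\max_jN_j/\sum_jN_j$. Then, with errors bounded in terms of $p$ alone,
\begin{align}
h_p(Z_1+\dots+Z_n)&=Y(\N)+\tfrac12\log(1+\eta d)+O_p(1),\label{sizeZ}\\
h_{\min}(\N)&=Y(\N)+\tfrac12\log(1+\eta^3d)+O_p(1).\label{sizemin}
\end{align}
Consequently $\Delta(\N)=O_p(1)$ when $N_1=\dots=N_n$, whereas for every $n\ge2$
$$\sup_{\N}\Delta(\N)=\tfrac13\log d+O_p(1).$$
\end{thm}

Thus no dimension-free additive constant repairs Conjecture \ref{conj}, although one does in the identically distributed setting of \cite{JLPP}. For fixed $\N$ the error has a limit, and we can say what should replace the generalized Gaussian.

\begin{thm}\label{limit}
Fix $1<p<\infty$, $n\geq 2$ and $\N$, and let $(\lambda_j)$ attain the maximum in \eqref{Ydef}. Let $X_j^*$ be independent with densities proportional to $(|x|^{-d\lambda_j}-c_j)_+^{s}$, where $c_j>0$ is chosen so that $N_p(X^*_j)=N_j$. Then, as $d\to\infty$,
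$$h_p(X_1^*+\dots+X_n^*)-h_{\min}(\N)\to0\qquad\text{and}\qquad\Delta(\N)\to\sum_{j=1}^n\delta(\lambda_j)>0,$$
where
$$\delta(t)=\frac1\lambda\Bigl[\frac1\lambda\log(1-t)-(1-st)\log\Bigl(1-\frac t\lambda\Bigr)+t\log\frac{\Gamma(1/t-s)}{t^s\,\Gamma(1/t)}\Bigr].$$
For $p=n=2$ and $N_1=N_2$ the limit is $\log(2187/2048)$.
\end{thm}

Section \ref{constrained} sets up the problem for $p>1$. Sections \ref{variation} and \ref{MWsec} do not depend on it and prove Theorem \ref{never}. As in \cite{JLPP} we start from the first variation, but we compute no convolutions. The contradiction comes from comparing a dilation of one summand with a dilation of the whole sum. The lower and upper bounds of Theorem \ref{size} are proved in Sections \ref{lower} and \ref{upper}, and Theorem \ref{limit} in Section \ref{high}.

\section{The constrained problem}\label{constrained}

In this section $p>1$. Here and in Sections \ref{lower} and \ref{upper}, the constants $c,C>0$ and those implied by $O(\cdot)$ depend only on $p$, unless we say otherwise.

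If $X$ has density $f$, then $\|f\|_p=e^{-\lambda h_p(X)}$. So we wish to maximize $\|F\|_p$, where $F$ is the density of the sum. Symmetric decreasing rearrangement of the summands preserves their entropies and does not increase that of the sum \cite[Main Theorem]{WM}. In the definition of $h_{\min}$ we may therefore restrict to radially nonincreasing densities.

The sharp Young inequality \cite{Be,BL} states that, if $t_j\ge0$ and $t=\sum t_j\le1$, then
\begin{equation}\label{young}
\|f_1*\dots*f_n\|_{1/(1-t)}\le\exp\Bigl(\frac d2\Bigl(\sum_ja(t_j)-a(t)\Bigr)\Bigr)\prod_j\|f_j\|_{1/(1-t_j)}.
\end{equation}
Since R\'enyi entropy is nonincreasing in its order, the case $t=\lambda$ gives \eqref{Ydef}.

Fix a maximizer $(\lambda_j)$ in \eqref{Ydef}. As $a'(t)=2+\log(t(1-t))$, every $\lambda_j$ is positive and $N_j$ is proportional to $\lambda_j(1-\lambda_j)$. A common dilation of the summands shifts $Y$, $h_{\min}$ and $h_p(\sum Z_j)$ equally. We may thus assume that $Z_j$ has density $G_{R_j}$, where
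$$R_j^2=\lambda_j(1-\lambda_j)\quad(0\le j\le n),\qquad\lambda_0:=1-\lambda.$$
Sums and products run over $1\le j\le n$ unless indicated. We label the summands so that $\lambda_1$ is the largest of $\lambda_1,\dots,\lambda_n$, and put
$$\theta_j=\lambda_j/\lambda,\qquad\eps=1-\theta_1.$$
For $j\geq 2$ we have $R_1^2-R_j^2=(\lambda_1-\lambda_j)(1-\lambda_1-\lambda_j)\ge0$. Since also $1/p\le1-\lambda_j\le1$, we get $\eps/p\le\eta\le p\eps$. Hence $\eta$ can be replaced by $\eps$ in \eqref{sizeZ} and \eqref{sizemin}.

Write $v(r)$ for the volume of a ball of radius $r$, and $v(x)=v(|x|)$. Our estimates use the negative moments
$$M_t(X)=\E\,v(X)^{-t}.$$
The next lemma is a moment--entropy inequality in the spirit of \cite{LYZ}.

\begin{lem}\label{moment}
Let $0<t<\lambda$ and $\theta=t/\lambda$. If $h_p(X)$ is finite, then
$$M_t(X)e^{th_p(X)}\le\mu(t):=\frac1{1-\theta}\Bigl[\frac{\Gamma(s+1)\Gamma(1/t-s)}{\Gamma(1/t)}\Bigl(\frac{1-\theta}\theta\Bigr)^s\Bigr]^t,$$
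with equality exactly for the densities proportional to $(v^{-t}-b)_+^s$, $b>0$. Moreover $\prod_j\mu(\lambda_j)\le C\eps^{-\lambda}$.
\end{lem}

\begin{proof}
H\"older's inequality gives $M_t(X)\le b+\|f\|_p\|(v^{-t}-b)_+\|_{1/\lambda}$, with equality exactly when $f$ is proportional to $(v^{-t}-b)_+^s$. As $b$ varies these densities run through the dilates of one density, so we can choose $b$ to match the entropy of $X$. This identifies the maximizers. The quantity $M_te^{th_p}$ is dilation invariant, so we evaluate it at $b=1$. Put
$$I_k=\int_0^1(v^{-t}-1)^k\,dv=\frac{\Gamma(k+1)\Gamma(1/t-k)}{\Gamma(1/t)}.$$
As $s+1=1/\lambda$, we have $I_{s+1}/I_s=\theta/(1-\theta)$. The maximizer has $M_t=1+I_{s+1}/I_s$ and $e^{h_p}=I_s(I_s/I_{s+1})^s$, which gives $\mu(t)$.

For $j\ge2$ we have $\lambda_j\le\lambda/2$, so $\mu(\lambda_j)\le\mu(\lambda/2)^{2\theta_j}$ by Jensen's inequality. Normalizing $\|f\|_p=1$ and using H\"older's inequality on $\{v\le1\}$ gives $\mu(\lambda_1)\le1+\eps^{-\lambda}$.
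\end{proof}

\begin{lem}\label{layer}
Let $Z$ have density $G_R$. Then $\xi=d\log(R/|Z|)$ has density at most $C\xi^se^{-\xi}$ on $(0,\infty)$, and $h_p(Z)=\log v(R)+O(1)$. For $0<t<\lambda$ we have $M_t(Z)e^{th_p(Z)}\le C^t$ and
$$\lim_{d\to\infty}M_t(Z)e^{th_p(Z)}=\mu_0(t):=(1-t)^{-s-1}\bigl[\Gamma(s+1)(s+1)^{-s}\bigr]^t<\mu(t).$$
\end{lem}

\begin{proof}
The function $\psi_d(\xi)=\frac d2(1-e^{-2\xi/d})$ increases with $d$ to the limit $\xi$. In the variable $\xi=d\log(R/|x|)$ we have $v(x)=v(R)e^{-\xi}$ and
$$v(R)G_R(x)=\psi_d(\xi)^s\Big/\int_0^\infty\psi_d(u)^se^{-u}\,du.$$
The bounds $\psi_1(\xi)\le\psi_d(\xi)\le\xi$ give the first two assertions and $M_\lambda(Z)e^{\lambda h_p(Z)}\le C$. Jensen's inequality then handles $t<\lambda$. By dominated convergence, the limit is the value of $M_te^{th_p}$ at the density $(\log(1/v))_+^s/\Gamma(s+1)$. This value is $\mu_0(t)$, and the density is not an equality case in Lemma \ref{moment}.
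\end{proof}

Let $A$ be the constant in \eqref{young} for $t_j=\lambda_j$, and let
$$K=\frac d2\log\frac{\prod_j(1-\lambda_j)}{1-\lambda}.$$
From $a(t)=t\log(t(1-t))-\log(1-t)$ and Lemma \ref{layer} we obtain
\begin{equation}\label{AK}
e^{-\lambda Y}=A\prod_je^{-\lambda_jh_p(Z_j)},\qquad
A\prod_jv(R_j)^{-\lambda_j}=v(R_0)^{-\lambda}e^{-K}=e^{-\lambda Y+O(1)}.
\end{equation}

Finally, let $U_j$ be independent and uniform on the unit ball. For independent $X_j$ whose sum has density $F$, define
$$\RR(X)=\frac{\|F\|_p}{\prod_jM_{\lambda_j}(X_j)},\qquad\RR^*=\sup_{\rho\in(0,\infty)^n}\RR(\rho U),\qquad \rho U=(\rho_1U_1,\dots,\rho_nU_n).$$
The ratio $\RR$ is invariant under a common dilation. A radially nonincreasing density is a mixture of uniform densities on centered balls, and $M_t$ is linear in the density. So Minkowski's inequality gives
\begin{equation}\label{mink}
\RR(X)\le\RR^*\quad\text{if all the densities are radially nonincreasing.}
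\end{equation}

\section{The first variation}\label{variation}

In this section and the next, $p$ is as in Theorem \ref{never}, the radii $R_1,\dots,R_n>0$ are arbitrary, and constants may depend on all these data. Put $g_j=G_{R_j}$ and $F=g_1*\dots*g_n$. Let $F^{(j)}$ be the same convolution with $g_j$ omitted, and set
$$H=F^{p-1},\qquad V_j=F^{(j)}*H.$$

For $p<1$ we need the growth of $H$. Here $2s>d+2$. If $f_1,f_2$ are probability densities with $|x|^{2s}f_i(x)\to\ell_i$ at infinity, then $|x|^{2s}(f_1*f_2)(x)\to\ell_1+\ell_2$. Indeed, in $|x|^{2s}\int f_1(x-y)f_2(y)\,dy$ the regions $|y|\le|x|/2$ and $|x-y|\le|x|/2$ contribute $\ell_1$ and $\ell_2$ in the limit, by dominated convergence. The rest is at most $C\int_{|y|>|x|/2}f_2$. Therefore
\begin{equation}\label{tail}
\lim_{|x|\to\infty}\frac{H(x)}{|x|^2}=\beta:=\Bigl(c_0\sum_jR_j^{2s-d}\Bigr)^{-1/s}\qquad(p<1).
\end{equation}
In particular $H\le C(1+|x|^2)$. For every $p$, then, $\int F^p<\infty$ and $V_j$ is continuous.

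The following is a version of the necessary condition in \cite[Section 3]{JLPP} that allows unequal summands and $p<1$.

\begin{prop}\label{EL}
Suppose that for some $j$ there are no constants $\alpha_j,\beta_j$ such that
\begin{equation}\label{neccond}
V_j(x)=\alpha_j+\beta_j|x|^2\quad\text{on }\{g_j>0\}.
\end{equation}
Then the entropy of the sum can be lowered by replacing $g_j$ with a density of the same entropy. If all the radii are equal, it can be lowered by replacing all the $g_i$ with one such density.
\end{prop}

\begin{proof}
By assumption $1$, $g_j^{p-1}$ and $V_j$ are linearly independent on $\{g_j>0\}$. Choose $\varphi_1,\varphi_2,\varphi_3\in C_c^\infty(\{g_j>0\})$ dual to them under integration, and put $f_t=g_j+\sum t_k\varphi_k$. We have $|\varphi_k|\le Cg_j$, and so $|\varphi_k*F^{(j)}|\le CF$. Hence, for $t$ near $0$ in $\R^3$, the function $f_t$ is nonnegative and the map
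$$t\mapsto\Bigl(\int f_t,\ \int f_t^p,\ \int(f_t*F^{(j)})^p\Bigr)$$
is $C^1$. Since $F^{(j)}$ is even, its derivative at $0$ is $\operatorname{diag}(1,p,p)$. By the inverse function theorem we can move the third coordinate in either direction while fixing the other two. For equal radii, use $\int(f_t*\dots*f_t)^p$ as the third coordinate. The derivative is then $\operatorname{diag}(1,p,np)$.
\end{proof}

\section{Generalized Gaussians are never extremal}\label{MWsec}

Theorem \ref{never} follows from Proposition \ref{EL} and the next statement.

\begin{prop}\label{key}
If $n\geq 2$, the equations \eqref{neccond} cannot hold for all $j$ simultaneously.
\end{prop}

Assume that they do. For $\bt\in(0,\infty)^n$ let $F_\bt$ be the density of $\sum t_jZ_j$. On the diagonal $\bt=(\tau,\dots,\tau)$ it equals $F_\tau(x)=\tau^{-d}F(x/\tau)$.

\begin{cla}\label{Jzero}
If $p>1$, then $H$ is Lipschitz, and $J(\tau)=\int\nabla F_\tau\cdot\nabla H$ satisfies $J'(1)=0$.
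\end{cla}

\begin{proof}
Each $g_j$ is bounded, compactly supported and in $W^{1,1}$. So $\nabla F=\nabla g_1*F^{(1)}$ is bounded and continuous, and $H$ is Lipschitz if $p\ge2$. If $p<2$, then $s>1$ and $|\nabla g_1|\le Cg_1^{1-1/s}$. Jensen's inequality gives $|\nabla F|\le CF^{1-1/s}$, so $H=F^{1/s}$ is again Lipschitz.

The map $R\mapsto G_R$ is $C^1$ into $L^1$ and continuous into $W^{1,1}$. To differentiate $\nabla F_\bt$ in $t_j$, we place the gradient on a factor other than the $j$th. It follows that $\widetilde J(\bt)=\int\nabla F_\bt\cdot\nabla H$ has continuous partial derivatives. If $t_j<1$ and the other coordinates equal $1$, then \eqref{neccond} holds on the support of $G_{t_jR_j}$, whence
$$\widetilde J(\bt)=\int\nabla G_{t_jR_j}\cdot\nabla V_j=2\beta_j\int x\cdot\nabla G_{t_jR_j}=-2d\beta_j.$$
This does not depend on $t_j$. So all partial derivatives of $\widetilde J$ vanish at $(1,\dots,1)$, and the chain rule gives $J'(1)=0$.
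\end{proof}

\begin{proof}[Proof of Proposition \ref{key} for $p\ge2$]
A convolution of radially nonincreasing densities is radially nonincreasing. Hence so is $w=(p-1)F^{p-2}$, where $w=1$ if $p=2$. We have $\nabla H=w\nabla F$ and $J(1)=\int w|\nabla F|^2>0$. For $\tau\ge1$ the Cauchy--Schwarz inequality gives
$$J(\tau)^2\le J(1)\int w|\nabla F_\tau|^2=J(1)\,\tau^{-d-2}\int w(\tau y)|\nabla F(y)|^2\,dy\le\tau^{-d-2}J(1)^2.$$
Thus $J'(1)\le-\frac{d+2}2J(1)<0$, contradicting Claim \ref{Jzero}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key} for $1<p<2$]
We first show that $H$ is a convex function of $|x|^2$. The characteristic function of $G_R$ is $j_\nu(R|z|)$, where $\nu=s+d/2$ and $j_\nu(r)=\Gamma(\nu+1)(2/r)^\nu J_\nu(r)$ is the normalized Bessel function. Gegenbauer's formula \cite[\S11.41]{Wa}, on which Kingman's convolution \cite{Ki} is based, states that
$$j_\nu(r)j_\nu(r')=\E\,j_\nu\bigl(\sqrt{r^2+r'^2+2rr'T}\bigr),$$
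where $T$ has density proportional to $(1-t^2)^{\nu-1/2}$ on $(-1,1)$. By induction, $F=\E\,G_\rho$ for some positive random variable $\rho$. Hence, for a positive measure $m$,
$$H(x)=k(|x|^2),\qquad k(u)=\Bigl(\int(\rho^2-u)_+^s\,dm(\rho)\Bigr)^{1/s}.$$
As $s>1$, Minkowski's inequality shows that $k$ is convex on $(0,\infty)$.

Let $L=\sum R_j$. The function $k$ is positive on $(0,L^2)$ and vanishes on $[L^2,\infty)$, so $k'<0$ on $(0,L^2)$. Let $\sigma$ be the positive measure $k''$, so that $-k'(u)=\sigma((u,\infty))$ almost everywhere. A change of variables and Tonelli's theorem give
$$J(\tau)=2\int\bigl(y\cdot\nabla F(y)\bigr)k'(\tau^2|y|^2)\,dy=2\int\Phi(\sqrt u/\tau)\,d\sigma(u),$$
where $\Phi(r)=\int_{|y|<r}|y\cdot\nabla F(y)|\,dy$. This function is nondecreasing and $C^1$, with $\Phi'>0$ on $(0,L)$. Applying Fatou's lemma to the difference quotients as $\tau\downarrow1$, we find
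$$0=-J'(1)\ge2\int\sqrt u\,\Phi'(\sqrt u)\,d\sigma(u).$$
So $k$ is affine on $(0,L^2)$, which means that $F=G_L$. Comparing second moments gives $\sum R_j^2=(\sum R_j)^2$, which is false for $n\ge2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key} for $p<1$]
By \eqref{tail} and dominated convergence, $V_j(x)/|x|^2\to\beta$. Thus $\beta_j=\beta$ for all $j$. For $t$ near $1$ we have $G_{tR}+|\partial_tG_{tR}|\le CG_R$, so $I(\bt)=\int F_\bt H$ is $C^1$ near $(1,\dots,1)$. When only $t_j$ differs from $1$, equation \eqref{neccond} gives $I(\bt)=\alpha_j+\beta t_j^2\,\E|Z_j|^2$. Differentiating along the diagonal,
\begin{equation}\label{virial}
2\beta\sum_j\E|Z_j|^2=\frac1p\,\frac d{d\tau}\Big|_{\tau=1}\int F_\tau^p=\frac{d(1-p)}p\int F^p.
\end{equation}
Let $R^2=\sum R_j^2$, so that $G_R$ and $F$ have the same second moment. We have $G_R^{p-1}=\beta'(R^2+|x|^2)$ with $\beta'=(c_0R^{2s-d})^{-1/s}$. The same differentiation, with one summand, gives \eqref{virial} with $\beta'$ and $G_R$ in place of $\beta$ and $F$. Since $2s-d>2$, we have $\beta'<\beta$, and therefore $\int G_R^p<\int F^p$. But integrating the concavity inequality $F^p\le G_R^p+pG_R^{p-1}(F-G_R)$ gives $\int F^p\le\int G_R^p$.
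\end{proof}

\section{An improved Young inequality for balls}\label{lower}

We return to the notation of Section \ref{constrained}. For uniform densities on balls we improve \eqref{young} by a power of the dimension, with constants independent of $n$.

\begin{prop}\label{balls}
There is $d_0=d_0(p)$ such that the following holds for $d\ge d_0$. Let $\rho_j>0$, put $y_j=\rho_j^2/R_j^2$, and suppose that $\sum\theta_jy_j=1$. Split $\{1,\dots,n\}$ into nonempty sets $I_1,I_2$, and put $x_k=\sum_{j\in I_k}\theta_jy_j$. Then
$$\RR(\rho U)\le CA\,(d\,x_1x_2)^{-\lambda/2}\prod_jy_j^{d\lambda_j/2}.$$
\end{prop}

\begin{proof}
Let $S_k=\sum_{j\in I_k}\rho_jU_j$, and let $S=S_1+S_2$ have density $F$. Note that $\sum_{I_k}\rho_j^2$ lies between $\lambda x_k/p$ and $\lambda x_k$.

We begin with two rough moment bounds. If $T=\sum_{j\in I}\rho_jU_j$ and $\sigma^2=\sum_{j\in I}\rho_j^2$, then
\begin{equation}\label{rough}
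\E|T|^{-\gamma d}\le\frac1{1-\gamma}\Bigl(\frac{\sqrt e}\sigma\Bigr)^{\gamma d}\quad(0<\gamma<1),\qquad\E|T|^d\le(C\sigma)^d.
\end{equation}
For the first, apply \eqref{young} with $t_j=\rho_j^2/\sigma^2$. It shows that the density of $T$ is at most $e^{d/2}/v(\sigma)$, so $\mathbb P(|T|\le u)\le(\sqrt e\,u/\sigma)^d$. For the second, let $\chi_j$ be independent chi variables with $d+2$ degrees of freedom. Then $\chi_jU_j$ is a standard Gaussian vector, and $(\E\chi_1)T$ is the conditional expectation of $\sum_I\rho_j\chi_jU_j$ given the $U_j$. Jensen's inequality gives the bound.

Let $\Q$ be the probability measure with density $D=|S|^{-\lambda d}/\E|S|^{-\lambda d}$. Fix $r=r(p)>1$ with $r\lambda<1$, and let $r'$ be its conjugate exponent. By \eqref{rough} and $\E|S|^2\le1$ we have $\|D\|_r\le C^d$. If $q=d/(8r')\ge1$, every random variable $\Psi\ge0$ therefore satisfies
\begin{equation}\label{transfer}
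\E_\Q\Psi\le(\E_\Q\Psi^q)^{1/q}\le\|D\|_r^{1/q}\|\Psi\|_{d/8}\le C\|\Psi\|_{d/8}.
\end{equation}
Here the norms refer to the original probability measure.

The gain comes from anti-concentration under the tilted measure $\Q$, as in the theorem of Bahadur and Ranga Rao \cite{BR}.

\begin{cla}\label{anti}
$\|F\|_p\le C(d\,x_1x_2)^{-\lambda/2}M_\lambda(S)$.
\end{cla}

\begin{proof}
Put $r_k=|S_k|$ and $w_\pm=(r_1\pm r_2)^2$. By rotation invariance $|S|^2=w_-+4r_1r_2B$, where $B$ has the beta law with both parameters $(d-1)/2$, and $r_1,r_2,B$ are independent. Let
$$\Psi=\Bigl(\frac{(r_1+r_2)^2}{r_1r_2\,B(1-B)}\Bigr)^2.$$
For $d\ge6$, the moment $\E(B(1-B))^{-d/4}$ is at most the normalizing factor of the beta density, hence at most $C^d$. Also $(r_1+r_2)^2/(r_1r_2)=2+r_1/r_2+r_2/r_1$. So \eqref{rough} and \eqref{transfer} give $\E_\Q\Psi\le C/(x_1x_2)$.

Under $\Q$, and given $r_1$ and $r_2$, the variable $z=\log|S|^2$ has density $e^{\phi}$ on $w_-<e^z<w_+$, where
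$$\phi(z)=\frac{d-3}2\log\bigl[(e^z-w_-)(w_+-e^z)\bigr]+\Bigl(1-\frac{\lambda d}2\Bigr)z+\text{const}.$$
Hence
$$-\phi''(z)=\frac{d-3}2\Bigl[\frac{w_-e^z}{(e^z-w_-)^2}+\frac{w_+e^z}{(w_+-e^z)^2}\Bigr]\le d\,\Psi.$$
For $d\ge6$ we can integrate by parts without boundary terms, and
$$\sup e^\phi\le\int|\phi'|e^\phi\le\Bigl(\int(\phi')^2e^\phi\Bigr)^{1/2}=\Bigl(-\int\phi''e^\phi\Bigr)^{1/2}.$$
Averaging over $r_1,r_2$, we see that the $\Q$-density of $z$ is at most $(d\,\E_\Q\Psi)^{1/2}$. So the $\Q$-density of $\log v(S)=\frac d2z+\text{const}$ is at most $\kappa=C(d\,x_1x_2)^{-1/2}$.

Write $M=M_\lambda(S)$. As $F$ is radially nonincreasing,
$$\tfrac12F(x)v(x)\le\mathbb P\bigl(v(x)/e\le v(S)\le v(x)\bigr)\le\kappa Mv(x)^\lambda.$$
Thus $F^{p-1}\le(2\kappa M)^{p-1}v^{-\lambda}$. Integrating against $F$ gives $\|F\|_p\le(2\kappa)^\lambda M$.
\end{proof}

\begin{cla}\label{neg}
$M_\lambda(S)\le Cv(R_0)^{-\lambda}e^{-K}$.
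\end{cla}

\begin{proof}
Let $T_j$ be gamma variables of shape $k_j=1+\frac d2(1-\lambda_j)$ and scale $1$, independent of each other and of the $U_j$. Put $m_j=\E\sqrt{T_j}$ and $\zeta_j=\sqrt{T_j}/m_j$. Log-convexity of $\Gamma$ gives $k_j-\frac12\le m_j^2\le k_j$. Hence
$$\E\zeta_j=1,\qquad\Var\zeta_j\le C/d,\qquad\E\log\zeta_j\ge-\tfrac12\log\E\zeta_j^{-2}\ge-C/d.$$
We estimate in two ways the quantity
$$\mathcal E=\E\Bigl[\prod_j\zeta_j^{d\lambda_j}\,\Bigl|\sum_j\rho_j\zeta_jU_j\Bigr|^{-\lambda d}\Bigr].$$
Given the $U_j$, the mean of $|\sum\rho_j\zeta_jU_j|^2$ is at most $|S|^2+C/d$. Apply Jensen's inequality first in the $\zeta_j$ and then under $\Q$:
$$\mathcal E\ge c\,\E\bigl(|S|^2+C/d\bigr)^{-\lambda d/2}\ge c\,\E\bigl[|S|^{-\lambda d}e^{-C/|S|^2}\bigr]\ge c\,e^{-C\E_\Q|S|^{-2}}\,\E|S|^{-\lambda d}.$$
By \eqref{rough} and \eqref{transfer}, $\E_\Q|S|^{-2}\le C$. So $\E|S|^{-\lambda d}\le C\mathcal E$.

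On the other hand, the weight $\zeta_j^{d\lambda_j}$ changes the shape of $T_j$ to $1+d/2$, and then $\sqrt{2T_j}\,U_j$ is a standard Gaussian vector. Therefore
$$\mathcal E=\Bigl(\prod_j\frac{\Gamma(1+d/2)}{\Gamma(k_j)\,m_j^{d\lambda_j}}\Bigr)\Bigl(\sum_j\frac{\rho_j^2}{m_j^2}\Bigr)^{-\lambda d/2}\frac{\Gamma((1-\lambda)d/2)}{\Gamma(d/2)}.$$
Here $m_j^2=\frac d2(1-\lambda_j)(1+O(1/d))$ and $\sum\rho_j^2/(1-\lambda_j)=\lambda$. Since $(\log\Gamma)'(x)=\log x+O(1/x)$, for $0<t\le\lambda$ and $i\in\{0,1\}$ we have
$$\log\frac{\Gamma(i+d/2)}{\Gamma(i+(1-t)d/2)}=\frac d2\Bigl[t\log\frac d2-t-(1-t)\log(1-t)\Bigr]+O(t).$$
The error in the logarithm of the $j$th factor is thus $O(\lambda_j)$, and these errors sum to $O(1)$ for every $n$. We obtain
\begin{align*}
\log\mathcal E&=\frac d2\Bigl[-\sum_j\log(1-\lambda_j)-\lambda\log\lambda+(1-\lambda)\log(1-\lambda)\Bigr]+O(1)\\
&=-K-\lambda d\log R_0+O(1).\qedhere
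\end{align*}
\end{proof}

The two claims and \eqref{AK} give $\|F\|_p\le CA(d\,x_1x_2)^{-\lambda/2}\prod v(R_j)^{-\lambda_j}$. Since $M_{\lambda_j}(\rho_jU_j)\ge v(\rho_j)^{-\lambda_j}$, the proposition follows.
\end{proof}

\begin{cor}\label{Rstar}
If $\eps d\ge\max(4,d_0)$, then $\RR^*\le CA(\eps d)^{-\lambda/2}$.
\end{cor}

\begin{proof}
By dilation we may assume $\sum\theta_jy_j=1$. Let $w_k=\sum_{I_k}\theta_j$. For a uniformly random splitting, the mean of $w_1w_2$ is $\frac14(1-\sum\theta_j^2)\ge\eps/4$. Fix a splitting with $w_1w_2\ge\eps/4$, so that $dw_k\ge1$, and put $z_k=x_k/w_k$. By the arithmetic--geometric mean inequality and $\sum_kw_k(z_k-1)=0$,
$$\frac{w_1w_2}{x_1x_2}\prod_jy_j^{d\theta_j}\le\prod_{k=1}^2z_k^{dw_k-1}\le\exp\sum_{k=1}^2(dw_k-1)(z_k-1)\le e^2.$$
Now apply Proposition \ref{balls}.
\end{proof}

\begin{proof}[Proof of the lower bounds in \eqref{sizeZ} and \eqref{sizemin}]
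If $\eps d<\max(4,d_0)$, both follow from \eqref{Ydef}. Otherwise let $X_j$ have radially nonincreasing densities, with $N_p(X_j)=N_j$. By \eqref{AK}, \eqref{mink} and Corollary \ref{Rstar},
$$h_p\Bigl(\sum_jX_j\Bigr)\ge Y+\frac12\log(\eps d)-\frac1\lambda\sum_j\log\bigl(M_{\lambda_j}(X_j)e^{\lambda_jh_p(X_j)}\bigr)-C.$$
For $X_j=Z_j$ the last sum is at most $C$ by Lemma \ref{layer}, which gives the lower bound in \eqref{sizeZ}. In general it is at most $C-\lambda\log\eps$ by Lemma \ref{moment}. Hence $h_{\min}\ge Y+\frac12\log(\eps^3d)-C$. Together with $h_{\min}\ge Y$, this gives the lower bound in \eqref{sizemin}.
\end{proof}

\section{The lower bounds are sharp}\label{upper}

Put $\ell=\sqrt{1+\eps d}$. Both upper bounds come from one change of measure.

\begin{prop}\label{tilt}
Let $X_j=R_je^{-\xi_j/d}\Theta_j$, where all the $\xi_j$ and $\Theta_j$ are independent, the $\xi_j$ have densities, and the $\Theta_j$ are uniform on the unit sphere. Let $\xi_1'$ be a random variable whose law has finite relative entropy $D$ with respect to that of $\xi_1$, and let $\xi_j'$ have the law of $\xi_j$ for $j\ge2$. Suppose that $\xi_j'\ge-C_1$ and $\E(\xi_j')^2\le C_1\ell^2$ for all $j$. Then
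$$h_p\Bigl(\sum_jX_j\Bigr)\le Y+\log\ell+\frac D\lambda-\theta_1\E\xi_1'+C(p,C_1).$$
\end{prop}

\begin{proof}
In this proof constants may depend on $C_1$. Let $W_1,\dots,W_n$ be centered jointly Gaussian vectors in $\R^d$ with
\begin{equation}\label{bridge}
\operatorname{Cov}(W_i,W_j)=(\lambda_i\delta_{ij}-\lambda_i\lambda_j)I_d.
\end{equation}
The $n\times n$ correlation matrix $\Sigma$ satisfies $\Sigma\le pI$ and $\det\Sigma=(1-\lambda)/\prod(1-\lambda_j)$. So the relative entropy of $(W_j)$ with respect to the product of its marginals is $-\frac d2\log\det\Sigma=K$. Take the $\xi'_j$ independent of each other and of $(W_j)$, and put
$$\Theta_j'=\frac{W_j}{|W_j|},\qquad e_j=e^{-\xi_j'/d},\qquad r_j=R_je_j,\qquad S'=\sum_jr_j\Theta_j'.$$
Relative entropy does not increase under maps. Hence that of $S'$ with respect to $S=\sum X_j$ is at most $K+D$.

\begin{cla}\label{window}
The function $y(x)=|x|^2/R_0^2-1$ satisfies
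$$\E y(S')\le-\frac2d\theta_1\E\xi_1'+\frac Cd,\qquad\E|y(S')|\le\frac{C\ell}d.$$
\end{cla}

\begin{proof}
Expand the odd map $x\mapsto x/|x|$ in Hermite polynomials. This gives $\E\,\Theta_i'\cdot\Theta_j'=\sum_{k\text{ odd}}c_k\Sigma_{ij}^k$, with $c_k\ge0$ and $\sum c_k=1$. If $\gamma$ is a standard Gaussian vector, then $c_1=(\E|\gamma|)^2/d\ge1-1/d$. For $i\ne j$ it follows that $\E\,\Theta_i'\cdot\Theta_j'$ is nonpositive and differs from $\Sigma_{ij}=-\lambda_i\lambda_j/(R_iR_j)$ by at most $|\Sigma_{ij}|/d$. Therefore
$$\E\bigl[|S'|^2\mid\xi'\bigr]=\sum_j\lambda_je_j^2-\Bigl(\sum_j\lambda_je_j\Bigr)^2+O(1/d).$$
Expanding about $e_j=1$, we get
\begin{equation}\label{mean}
\E[y(S')\mid\xi']=-\frac2d\sum_j\theta_j\xi_j'+O\Bigl(\frac1d+\frac1{d^2}\sum_j\theta_j(\xi_j')^2\Bigr).
\end{equation}
As $\ell^2\le2d$, the first assertion follows. For $d\le4$ so does the second, because $y\ge-1$.

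Let $d\ge5$ and condition on $\xi'$. Consider a partial sum $T=\sum_{j\in I}r_j\Theta_j'$, and let $P_j$ be the projection orthogonal to $\Theta_j'$. We use the Gaussian Poincar\'e inequality with $\Sigma\le pI$, and then the Cauchy--Schwarz inequality with $\E|\gamma|^{-4}\le C/d^2$:
$$\Var|T|^2\le4p\sum_{j\in I}r_j^2\,\E\frac{|P_jT|^2}{|W_j/R_j|^2}\le\frac Cd\sum_{j\in I}r_j^2\bigl(\E|P_jT|^4\bigr)^{1/2}.$$
Since $|P_jT|\le|T|$ and $\E|T|^2\le\sum_Ir_j^2$, this implies $(\E|T|^4)^{1/2}\le C\sum_Ir_j^2$. Apply the display again with $T=S'$, now using $|P_jS'|\le|S'-r_j\Theta_j'|$. The result is
$$\Var\bigl(|S'|^2\mid\xi'\bigr)\le\frac Cd\sum_{i\ne j}r_i^2r_j^2\le\frac Cd(1-\theta_1^2)\le\frac{C\eps}d.$$
With \eqref{mean}, this gives $\E|y(S')|\le C\sqrt{\eps/d}+C\ell/d\le C\ell/d$.
\end{proof}

Let $w=\exp(-\frac d2y-\frac d{2\ell}|y|)$. For $d\ge2$, the inequality $1+y\le e^y$ gives
$$\int_{\R^d}w=v(R_0)\,\frac d2\int_{-1}^\infty(1+y)^{d/2-1}\exp\Bigl(-\frac d2y-\frac d{2\ell}|y|\Bigr)\,dy\le C\ell\,v(R_0).$$
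For $d=1$ the same bound follows from $w\le e^{-y/2}$. Let $F$ be the density of $S$. By H\"older's inequality and the Gibbs variational principle,
$$\|F\|_p\Bigl(\int w\Bigr)^\lambda\ge\E\,w(S)^\lambda\ge\exp\bigl(\lambda\E\log w(S')-K-D\bigr).$$
Claim \ref{window} now yields
$$h_p(S)\le\log v(R_0)+\frac K\lambda+\log\ell+\frac D\lambda-\theta_1\E\xi_1'+C,$$
and \eqref{AK} completes the proof.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{size}]
By Lemma \ref{layer}, Proposition \ref{tilt} applies to $X_j=Z_j$ with $\xi_1'=\xi_1\geq 0$ and $D=0$. This gives the upper bound in \eqref{sizeZ}.

For \eqref{sizemin} we keep $Z_2,\dots,Z_n$ and change the largest summand. Let $L=\min(1/\eps,\ell)\ge1$, and let $\xi$ have density
$$\pi(u)=\frac\lambda2L^{-1/p}e^{-\lambda u}\mathbf 1_{[0,L]}(u)+b\,\mathbf 1_{[0,1]}(u),$$
where $b\in[\frac12,1]$ makes the total mass one. The density of $X=R_1e^{-\xi/d}\Theta_1$ has $L^p$ norm $v(R_1)^{-\lambda}\|\pi(u)e^{\lambda u}\|_p$, and the last factor lies between $\frac12$ and $\frac12+e$. So $\sigma=h_p(X)-h_p(Z_1)$ is $O(1)$. With $\xi_1=\xi+\sigma$ we have $N_p(X_1)=N_1$ exactly.

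Take $\xi_1'$ uniform on $[\sigma,\sigma+L]$. Then $D\le\log(2/\lambda)-\lambda\log L+\lambda L/2$, and so
$$\frac D\lambda-\theta_1\E\xi_1'\le-\log L+\frac{\eps L}2+C\le-\log L+C.$$
Since $\ell/L=\max(1,\eps\ell)\le\sqrt{1+\eps^3d}$, Proposition \ref{tilt} gives the upper bound in \eqref{sizemin}.

Subtracting \eqref{sizemin} from \eqref{sizeZ},
$$\Delta(\N)=\frac12\log\frac{1+\eta d}{1+\eta^3d}+O(1).$$
The quotient is at most $\min(1+\eta d,\eta^{-2})\le1+d^{2/3}$. For equal entropies $\eta\ge\frac12$, so it is at most $4$. At $\eta=\frac12d^{-1/3}$, a value attained for every $n\ge2$, it is at least $\frac49d^{2/3}$.
\end{proof}

\section{Asymptotic minimizers in high dimension}\label{high}

We now fix $p$, $n$ and $(\lambda_j)$ and let $d\to\infty$, keeping the normalization of Section \ref{constrained}. Constants may depend on the fixed data. By the \emph{tilted law} of $X_j$ we mean its law multiplied by $v^{-\lambda_j}/M_{\lambda_j}(X_j)$.

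\begin{prop}\label{flat}
For each $d$ let $X_1,\dots,X_n$ be independent, with radially nonincreasing densities and $M_{\lambda_j}(X_j)<\infty$. Suppose that $\sqrt d\log(|X_j|/R_j)\to0$ in probability under the tilted law, for every $j$. Then $\RR(X)/\RR^*\to1$.
\end{prop}

\begin{proof}
For $x_1,\dots,x_n\in\R^d$ put $x_0=\sum x_j$ and
$$b_j=\sqrt d\log\frac{|x_j|}{R_j},\qquad u_j=\sqrt d\Bigl(\frac{|x_j|^2}{R_j^2}-1\Bigr)=\sqrt d\,(e^{2b_j/\sqrt d}-1)\qquad(0\le j\le n).$$
If $x_j=W_j/\sqrt d$ with $W_j$ as in \eqref{bridge}, then $(x_1,\dots,x_n)$ has density proportional to
\begin{equation}\label{gdens}
\exp\Bigl(-\frac d2\sum_{j=0}^n\frac{|x_j|^2}{\lambda_j}\Bigr)=\exp\Bigl(-\frac d2\sum_{j=0}^n(1-\lambda_j)e^{2b_j/\sqrt d}\Bigr).
\end{equation}
Under this law $u$ is a normalized sum of $d$ independent copies of a centered vector in $\R^{n+1}$ whose coordinates have variance $2$. The quadratic forms $t_1^2,\dots,t_n^2,(\sum t_j)^2$ are linearly independent. So this vector has nonsingular covariance, and its characteristic function is $O(|z|^{-1/2})$. Indeed, the characteristic function at $1$ of a Gaussian quadratic form with eigenvalues $\sigma_i$ has modulus $\prod(1+4\sigma_i^2)^{-1/4}$. In particular some power of the characteristic function is integrable. Under these conditions the local limit theorem \cite[Theorem 19.1]{BhR} says that the density $\pi_d$ of $u$ converges uniformly to the centered Gaussian density $\pi$ with the same covariance.

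Let $\chi_d(b)=\frac d2(e^{2b/\sqrt d}-1)-\sqrt d\,b$, which tends to $b^2$. Then, locally uniformly,
$$\K_d(b):=\pi_d(u)\prod_{j=0}^ne^{2b_j/\sqrt d+(1-\lambda_j)\chi_d(b_j)}\ \longrightarrow\ \K(b):=\pi(2b)\prod_{j=0}^ne^{(1-\lambda_j)b_j^2}.$$
The inverse of a correlation matrix has diagonal entries at least $1$. So the coefficient of $b_0^2$ in $\log\K$ is at most $-1+\lambda<0$. It follows that
$$\|\K(\cdot,\beta)\|_{L^p(\R)}=\kappa e^{-q(\beta)}\qquad(\beta\in\R^n)$$
for some $\kappa\in(0,\infty)$ and some quadratic form $q$.

Dividing by \eqref{gdens}, we see that the image of Lebesgue measure under $x\mapsto b$ is a constant multiple of $\K_d(b)\prod_{j=0}^nv(x_j)^{1-\lambda_j}\,db$. Let $F$ be the density of a sum of independent radial vectors $X_j$. The law of $b_0$ has density $\sqrt d\,F(x_0)v(x_0)$. Hence $F(x_0)v(x_0)^{1/p}$ equals, up to a factor that does not depend on the $X_j$,
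$$\prod_jM_{\lambda_j}(X_j)\cdot k_X(b_0),\qquad\text{where }k_X(b_0)=\widetilde\E\,\K_d(b_0,b_1,\dots,b_n)$$
and $\widetilde\E$ averages $b_1,\dots,b_n$ over the tilted laws. Since $\int F^p\,dx=\sqrt d\int F^pv\,db_0$, there is a number $c_d$, independent of the $X_j$, such that
\begin{equation}\label{kernel}
\RR(X)=c_d\|k_X\|_{L^p(\R)}.
\end{equation}

\begin{cla}\label{local}
If $\rho_j=R_je^{\beta_j/\sqrt d}$ and $\beta=\beta(d)\to\bar\beta\in\R^n$ along a sequence of dimensions, then $\RR(\rho U)/c_d\to\kappa e^{-q(\bar\beta)}$.
\end{cla}

\begin{proof}
Under the tilted law $b_j=\beta_j-\xi_j/\sqrt d$, where $\xi_j$ is exponential with rate $1-\lambda_j$. With $\psi_d$ as in the proof of Lemma \ref{layer},
$$\chi_d(b_j)-\xi_j=\chi_d(\beta_j)-e^{2\beta_j/\sqrt d}\psi_d(\xi_j),\qquad\psi_d'(\xi_j)=e^{-2\xi_j/d}.$$
Substitute $w_j=\psi_d(\xi_j)$ in the integral defining $k_{\rho U}(b_0)$. For fixed $b_0$ and large $d$, the integrand is at most $C\prod e^{-(1-\lambda_j)w_j/2}$, because $\pi_d$ is uniformly bounded. Dominated convergence gives $k_{\rho U}(b_0)\to\K(b_0,\bar\beta)$.

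Here $F$ is log-concave and radially nonincreasing, so $Fv^{1/p}$, and with it $k_{\rho U}$, is log-concave in $b_0$. Log-concave functions that converge pointwise to a Gaussian function are eventually bounded by one function $Ce^{-c|b_0|}$. So the convergence holds in $L^p$, and \eqref{kernel} gives the claim.
\end{proof}

Write $RU=(R_jU_j)$. By the claim, $\RR(RU)/c_d\to\kappa$. Proposition \ref{tilt}, applied with standard exponential $\xi_j$, and \eqref{AK} give $\RR(RU)\ge cAd^{-\lambda/2}$. Thus $Ad^{-\lambda/2}\le Cc_d$, and $\RR^*\le Cc_d$ by Corollary \ref{Rstar}. By the claim again $e^{-q}$ is bounded, so $q\ge0$.

Next suppose that $|\beta(d)|\to\infty$, where $y_j=e^{2\beta_j/\sqrt d}$ is normalized by $\sum\theta_jy_j=1$. Apply Proposition \ref{balls} with $I_1=\{1\}$. The $y_j$ are bounded, so $x_1x_2\ge c\prod y_j$ and
$$\RR(\rho U)\le Cc_d\prod_jy_j^{(d\theta_j-1)\lambda/2}.$$
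Moreover $y_j-1-\log y_j=\frac2d\chi_d(\beta_j)$, whence
$$\sum_j(d\theta_j-1)\log y_j\le n-2\sum_j\Bigl(\theta_j-\frac1d\Bigr)\chi_d(\beta_j)\longrightarrow-\infty.$$
So $\RR(\rho U)/c_d\to0$ in this case. Every sequence $\beta(d)$ has a subsequence that converges or tends to infinity, and we conclude that $\RR^*/c_d\to\kappa$.

Finally, for $X$ as in the statement, the locally uniform convergence of $\K_d\geq 0$ gives $\liminf k_X(b_0)\ge\K(b_0,0)$. By Fatou's lemma and \eqref{kernel}, $\liminf\RR(X)/c_d\ge\kappa$. The reverse bound is \eqref{mink}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{limit}]
By Lemma \ref{layer}, the variables $d\log(|Z_j|/R_j)$ are tight under the tilted laws. The same holds for $X_j^*$, because the tilted law of $\log v(X_j^*)-h_p(X_j^*)$ does not depend on $d$, and $h_p(X_j^*)=\log v(R_j)+O(1)$. By Proposition \ref{flat}, both $\RR(Z)$ and $\RR(X^*)$ equal $(1+o(1))\RR^*$.

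By rearrangement, \eqref{mink} and Lemma \ref{moment},
$$e^{-\lambda h_{\min}}\le\RR^*\prod_jM_{\lambda_j}(X_j^*)=(1+o(1))\,e^{-\lambda h_p(X_1^*+\dots+X_n^*)}.$$
This is the first assertion. With Lemmas \ref{moment} and \ref{layer} it yields
$$\Delta(\N)=\frac1\lambda\sum_j\log\frac{M_{\lambda_j}(X_j^*)}{M_{\lambda_j}(Z_j)}+o(1)\ \longrightarrow\ \frac1\lambda\sum_j\log\frac{\mu(\lambda_j)}{\mu_0(\lambda_j)}>0,$$
and $\frac1\lambda\log(\mu/\mu_0)=\delta$. For $p=2$ we have $\delta(t)=2(2-t)\log(1-t)-2(1-t)\log(1-2t)$. Two equal summands have $\lambda_1=\lambda_2=\frac14$, and $2\delta(\frac14)=\log(3^7/2^{11})$.
\end{proof}

\section{Remarks}

At the level of entropy powers, Theorem \ref{size} supports the expectation of \cite{JLPP} that generalized Gaussians are nearly optimal. For $p>1$ and independent $X_j$ with $N_p(X_j)=N_j$, it gives
$$N_p(X_1+\dots+X_n)\ge(C_pd)^{-2/(3d)}N_p(Z_1+\dots+Z_n),$$
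and the number $2/3$ cannot be lowered. The densities in Theorem \ref{limit} do, however, have a different profile near the edge of their support. In terms of $\xi=d\log(R/|x|)$, where $R$ is the radius of the support, the generalized Gaussian behaves like $\xi^s$, while $X_j^*$ has profile $(e^{\lambda_j\xi}-1)^s$. After normalization the two agree in the limit $\lambda_j\to0$, that is, for a summand that is small compared with the sum.

Theorem \ref{never} covers the whole range of Conjecture \ref{conj} apart from the two orders where it is known to hold. The quantitative results are limited to $p>1$, and we have not tracked how the constants depend on $p$. We do not obtain a formula for the exact minimizers in a fixed dimension.

\begin{thebibliography}{JLPP}

\bibitem[BR]{BR} R. R. Bahadur and R. Ranga Rao, \emph{On deviations of the sample mean}, Ann. Math. Statist. \textbf{31} (1960), 1015--1027.

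\bibitem[Be]{Be} W. Beckner, \emph{Inequalities in Fourier analysis}, Ann. of Math. \textbf{102} (1975), 159--182.

\bibitem[BhR]{BhR} R. N. Bhattacharya and R. Ranga Rao, \emph{Normal Approximation and Asymptotic Expansions}, Wiley, 1976.

\bibitem[BC]{BC} S. G. Bobkov and G. P. Chistyakov, \emph{Entropy power inequality for the R\'enyi entropy}, IEEE Trans. Inform. Theory \textbf{61} (2015), 708--714.

\bibitem[BL]{BL} H. J. Brascamp and E. H. Lieb, \emph{Best constants in Young's inequality, its converse, and its generalization to more than three functions}, Adv. Math. \textbf{20} (1976), 151--173.

\bibitem[CHV]{CHV} J. Costa, A. Hero and C. Vignat, \emph{On solutions to multivariate maximum $\alpha$-entropy problems}, Lecture Notes in Comput. Sci. \textbf{2683}, Springer, 2003.

\bibitem[DCT]{DCT} A. Dembo, T. M. Cover and J. A. Thomas, \emph{Information theoretic inequalities}, IEEE Trans. Inform. Theory \textbf{37} (1991), 1501--1518.

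\bibitem[JLPP]{JLPP} B. Jaye, G. V. Livshyts, G. Paouris and P. Pivovarov, \emph{Remarks on the R\'enyi entropy of a sum of IID random variables}, arXiv:1904.08038.

\bibitem[Ki]{Ki} J. F. C. Kingman, \emph{Random walks with spherical symmetry}, Acta Math. \textbf{109} (1963), 11--53.

\bibitem[LYZ]{LYZ} E. Lutwak, D. Yang and G. Zhang, \emph{Moment-entropy inequalities for a random vector}, IEEE Trans. Inform. Theory \textbf{53} (2007), 1603--1607.

\bibitem[MMX]{MMX} M. Madiman, J. Melbourne and P. Xu, \emph{Rogozin's convolution inequality for locally compact groups}, arXiv:1705.00642.

\bibitem[RS]{RS} E. Ram and I. Sason, \emph{On R\'enyi entropy power inequalities}, IEEE Trans. Inform. Theory \textbf{62} (2016), 6800--6815.

\bibitem[WM]{WM} L. Wang and M. Madiman, \emph{Beyond the entropy power inequality, via rearrangements}, IEEE Trans. Inform. Theory \textbf{60} (2014), 5116--5137.

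\bibitem[Wa]{Wa} G. N. Watson, \emph{A Treatise on the Theory of Bessel Functions}, 2nd ed., Cambridge University Press, 1944.

\bibitem[WL]{WL} H. Wu and Y. Li, \emph{Dimension-uniform sharpness in R\'enyi entropy power inequalities}, arXiv:2612.24538.

\end{thebibliography}

\end{document}
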